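\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newenvironment{pf}{\medskip\noindent{\em Proof:}}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\ra}{\rightarrow}
\newcommand{\df}{\colon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
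\newcommand{\Zet}{\mathbb{Z}}
\newcommand{\Aa}{\mathsf{A}}
\newcommand{\Dd}{\mathsf{D}}
\newcommand{\Ee}{\mathsf{E}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Del}{\Delta}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\slmd}[1]{{#1}\text{-}\underline{\operatorname{mod}}}

\title[Convexity and rigid modules]{Convexity and the complex of rigid
modules over preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Lam$ be a preprojective algebra of Dynkin type. Its rigid modules,
taken up to projective summands, form a simplicial complex. We show that this
complex is connected in types $\Aa_l$ ($l\geq 3$), $\Dd_{2l+1}$ and $\Ee_6$,
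and even $(\lfloor l/2\rfloor-1)$-connected in type $\Aa_l$.

More generally, consider an algebraic Hom-finite $2$-Calabi-Yau category with
a cluster-tilting object. We prove that the rigid objects lying over any
non-zero class of the real Grothendieck group form a contractible complex.
This reduces the conjecture that all rigid modules are reachable by mutation
to a statement about subquivers with invertible exchange matrix. That
statement remains open.

The same argument shows that the modifying modules over a three-dimensional
isolated Gorenstein singularity with a non-commutative crepant resolution
always form a contractible complex.
\end{abstract}
\maketitle

\section*{Introduction}
Let $Q$ be a Dynkin quiver and $\Lam$ its preprojective algebra over $\CC$.
Gei{\ss}, Leclerc and Schr\"oer constructed in~\cite{GLS1} a maximal rigid
$\Lam$-module which corresponds to an initial seed of the cluster algebra
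$\CC[N]$. The rigid modules which can be reached from it by mutation
correspond to the cluster monomials~\cite{GLS2}. It is conjectured
in~\cite{GLS2}, and for the categories $\cC_w$ in~\cite{BIRS}, that there are
no other rigid modules.

For preprojective algebras this is known in the representation-finite and the
tame cases. For other $2$-Calabi-Yau categories the corresponding question has
been settled with the help of a hereditary category~\cite{BMRRT,BKL} or of a
surface~\cite{QZ,Yu}. Its monoidal analogue was recently proved in the acyclic
case~\cite{Sa}. For a wild preprojective algebra we know of no earlier result
which joins an arbitrary rigid module to the initial one, even if one may
exchange all but one of the non-projective summands in each step.

Here we prove such a result for all $\Lam$ whose stable category has an
infinite Grothendieck group, apart from the trivial exception $\Aa_2$. It is a
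special case of a theorem on the homotopy type of the complex of \emph{all}
rigid objects in a $2$-Calabi-Yau category. This theorem is an analogue, with
no tameness assumption, of the contractibility of arc
complexes~\cite{Har,Hat} and of the description of tagged arc complexes
in~\cite{FST}.

The idea is the following. If a module $X$ is not rigid, then a suitable
self-extension $Z$ of $X$ satisfies $\dim\Hom(M,Z)\leq\dim\Hom(M,X\oplus X)$
for all $M$, with strict inequality for some summand $M$ of the initial module.
So modules which minimize finitely many of these dimensions asymptotically
are rigid. Finding them is a linear programming problem, and its solution can
be chosen to depend continuously on the data.

We do not prove the conjecture on mutations itself. We show that a minimal
obstruction to it must come from a subquiver with invertible exchange matrix
and at least four vertices. For such quivers our method gives a model for the
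homotopy type, but it does not decide connectedness, see~\ref{rem:open}.

\section{Main results}
\subsection{} \label{ssec:pp}
Let $Q$ be a connected Dynkin quiver. We write $\Del(\Lam)$ for the simplicial
complex whose vertices are the isomorphism classes of indecomposable
non-projective rigid $\Lam$-modules. A set of vertices is a simplex if its
direct sum is rigid. Let $\mu$ be the involution of $Q_0$ given by $-w_0$, and
let $c$ be the number of its orbits with two elements. Thus
$c=\lfloor l/2\rfloor$, $1$, $2$ in types $\Aa_l$, $\Dd_{2l+1}$, $\Ee_6$
respectively, and $c=0$ in the other types.

\begin{theo} \label{thm:pp}
Let $\Lam$ be of type $\Aa_l$ with $l\geq 3$, or $\Dd_{2l+1}$, or $\Ee_6$.
\begin{itemize}
\item[(a)] The complex $\Del(\Lam)$ is $(c-1)$-connected. In particular it is
connected.
\item[(b)] Any two basic maximal rigid $\Lam$-modules are joined by a finite
sequence of such modules, in which consecutive terms have at least $c$
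non-projective indecomposable summands in common.
\end{itemize}
\end{theo}

We deduce this in Section~\ref{sec:pp} from the next two theorems.

\subsection{Calabi-Yau categories.} \label{ssec:setup}
Let $\cC$ be the stable category of a $\CC$-linear Frobenius category $\cE$,
with suspension $\Sig$. We assume that $\cC$ is Hom-finite, Krull-Schmidt and
$2$-Calabi-Yau, and that it has a basic cluster-tilting object
$T=T_1\oplus\cdots\oplus T_n$ with $n\geq 1$. Examples are $\slmd{\Lam}$, the
stable categories of the $\cC_w$ in any symmetric Kac-Moody
type~\cite{BIRS,GLS3}, and the cluster categories of Jacobi-finite quivers with
potential~\cite{Am}. We allow loops and $2$-cycles in the quiver of
$A:=\End_\cC(T)$.

Let $B$ be the skew-symmetric matrix which counts the arrows of this quiver;
its global sign is fixed in~\ref{ssec:index}. Put $K:=K_0(\cC)\otimes\RR$.
Then $K\cong\RR^n/\Ima B$, so that
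\[
c:=\dim K=n-\rk B.
\]
We define the complex $\Del=\Del(\cC)$ of rigid objects as in~\ref{ssec:pp},
and use the same symbol for its geometric realization. Let $\cR$ be the cone
over $\Del$, with the weak topology. Its points are the formal sums
$\sum a_jX_j$ with $a_j\in\RR_{\geq 0}$, where the $X_j$ are indecomposable and
$\oplus X_j$ is rigid. The \emph{class} of such a point is
$\sum a_j[X_j]\in K$. We write $\cR_\gamma\subset\cR$ for the polyhedral
complex of the points of class $\gamma$, and $\Del_0\subset\Del$ for the set of
points of class zero.

\begin{theo} \label{thm:top}
There is a closed cone $\cN\subset\Ima B$ such that $\Del$ is homotopy
equivalent to $\RR^n\setminus\cN$. Moreover:
\begin{itemize}
\item[(a)] $\cR_\gamma$ is contractible for every non-zero $\gamma\in K$.
\item[(b)] $\Del$ is homotopy equivalent to the join $S^{c-1}*\Del_0$. So it is
$(c-2)$-connected, and it is $(c-1)$-connected if $\Del_0\neq\emptyset$.
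\item[(c)] If $c\geq 1$, then $\Del$ is connected unless $c=1$ and
$\Del_0=\emptyset$. In that case it has two components. They are contractible,
and are distinguished by the sign of the class.
\item[(d)] If $c=0$, then every component of $\Del$ is stable under $\Sig$.
\end{itemize}
\end{theo}

The cone $\cN$ is defined by explicit inequalities in~\ref{ssec:N}. We prepare
the proof in Section~\ref{sec:ind} and complete it in~\ref{ssec:pf-top}.

\subsection{Mutation.}
Two basic cluster-tilting objects are related by a \emph{mutation} if they
differ in exactly one indecomposable summand. A basic rigid object is
\emph{reachable} if it is a summand of an iterated mutation of $T$. For a
basic rigid object $U$ let $\cC_U$ be the Iyama-Yoshino reduction. Its complex
is the link of $U$ in $\Del$. Its matrix is obtained from that of any
cluster-tilting object containing $U$ by deleting the rows and columns which
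belong to $U$, see~\ref{ssec:red}.

\begin{theo} \label{thm:mut}
Suppose that $\Sig T$ is reachable.
\begin{itemize}
\item[(a)] Any two basic cluster-tilting objects are joined by a finite
sequence of such objects, in which consecutive terms have at least
$\min(c,n-1)$ indecomposable summands in common.
\item[(b)] All basic rigid objects are reachable if and only if $\Del(\cC_U)$
is connected for each reachable $U$ such that $\cC_U$ is non-zero and has an
invertible matrix.
\item[(c)] If $\rk B\leq 2$, and the quivers of the reachable cluster-tilting
objects have no loops or $2$-cycles, then all basic rigid objects are
reachable.
\end{itemize}
\end{theo}

This is proved in Section~\ref{sec:mut}. The hypothesis on $\Sig T$ holds for
the standard cluster-tilting objects of all categories $\cC_w$, and in
particular in $\slmd{\Lam}$, see~\cite[Section~13]{GLS3}.

\subsection{Modifying modules.} \label{ssec:nccr}
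Let $(R,\fm)$ be a complete local Gorenstein $\CC$-algebra of dimension three
with residue field $\CC$ and an isolated singularity. A reflexive $R$-module $X$
is \emph{modifying} if $\End_R(X)$ is Cohen-Macaulay. If moreover $X\neq 0$
and $\End_R(X)$ has finite global dimension, then $X$ gives a
\emph{non-commutative crepant resolution}, see~\cite{IW}.

\begin{theo} \label{thm:nccr}
If $R$ has a non-commutative crepant resolution, then the simplicial complex
of basic modifying $R$-modules is contractible.
\end{theo}

So any two modules which give such resolutions are joined by a sequence of
such modules in which consecutive terms have a common non-zero summand. For
compound du Val singularities the complex is described by a hyperplane
arrangement~\cite{IW2}. We prove Theorem~\ref{thm:nccr} in the appendix
(Section~\ref{sec:apx}).

\subsection{Origins of the method.}
Knutson and Tao~\cite{KT} found honeycombs of a very simple shape by
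optimizing a linear form. Liu and Xu~\cite{LX} proved that Koll\'ar valuations
form a path connected set by following the minimizer of a varying functional.
Their argument suggested ours. The polytopes of~\ref{ssec:P} are categorical
relatives of Qin's dominance order~\cite{Qin} and of the dominance regions
of~\cite{RS}. The difference is that we may test against arbitrary objects and
not only against reachable ones. The invariant $E$ and its tropical form come
from~\cite{DF,Fei}; see also~\cite{Cao}. Theorem~\ref{thm:mut}~(c) is a
categorical counterpart of the theorem of Hacking, Keating and Lutz on toric
models of log Calabi-Yau surfaces~\cite{HK}.

\section{Indices and extensions} \label{sec:ind}
\subsection{Indices.} \label{ssec:index}
We keep the setting of~\ref{ssec:setup}. The functor $F:=\cC(T,-)$ takes
values in the finite-dimensional right $A$-modules. By~\cite{KR} each object
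$X$ lies in a triangle
\[
T^1_X\xrightarrow{\vph_X}T^0_X\ra X\ra\Sig T^1_X
\quad\text{with } T^0_X,T^1_X\in\operatorname{add}T.
\]
Then $F\vph_X$ is a projective presentation of $FX$. The \emph{index} of $X$
is $\ind X:=[T^0_X]-[T^1_X]\in\Zet^n$. We write $\br{-,-}$ for the standard
scalar product of $\RR^n$, and we shall use the following two facts.

First, a rigid object is determined by its index. Every basic rigid object is
a summand of a basic cluster-tilting object, and the indices of the
indecomposable summands of the latter form a basis of $\Zet^n$. See
\cite[Section~2]{DK} and \cite[Section~4]{AIR}.

Second, let $X\ra Z\ra Y\xrightarrow{\eps}\Sig X$ be a triangle, and put
$\nu(\eps):=\dimv\Ima F\eps$. With the appropriate global sign for $B$ we have
\begin{equation} \label{eq:palu}
\ind X+\ind Y-\ind Z=B\,\nu(\eps),
\end{equation}
see \cite[Proposition~2.2, Lemma~3.3, Theorem~3.4]{Pa}. Every simple
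$A$-module is of the form $FY$. Taking $\eps=\mathrm{id}_Y$ we see that the
columns of $B$ are relations between the classes $[T_i]$. Hence the index
induces an isomorphism $K\cong\RR^n/\Ima B$.

\subsection{The invariant $E$.}
For objects $M$ and $X$ put $E(M,X):=\dim\Coker\cC(\vph_M,X)$. The triangle
of $M$ gives an exact sequence
\begin{equation} \label{eq:ses}
0\ra\Coker\cC(\vph_M,X)\ra\cC(M,\Sig X)\xrightarrow{F}\Hom_A(FM,F\Sig X)\ra 0.
\end{equation}
So $E$ does not depend on the choice of $\vph_M$, and it is additive in both
arguments. The following lemma is well known, see~\cite{Pa,DF}. We include the
argument since it is needed again in the appendix.

\begin{lem} \label{lem:dual}
We have $E(M,X)=\dim\Hom_A(FX,F\Sig M)$ and
\begin{equation} \label{eq:sum}
\dim\cC(M,\Sig X)=E(M,X)+E(X,M).
\end{equation}
If $X$ is not rigid, there is $\eps\df X\ra\Sig X$ with $\nu(\eps)\neq 0$.
\end{lem}

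\begin{pf}
By the Calabi-Yau property $\Coker\cC(\vph_M,X)$ is dual to the kernel of
\[
\cC(X,\Sig^2T^1_M)\ra\cC(X,\Sig^2T^0_M).
\]
For $T'\in\operatorname{add}T$ the sequence~\eqref{eq:ses} for the pair
$(X,\Sig T')$ identifies $\cC(X,\Sig^2T')$ with $\Hom_A(FX,F\Sig^2T')$. Since
$F\Sig T^0_M=0$, the kernel of $F\Sig^2\vph_M$ is $F\Sig M$. This proves the
first formula, and~\eqref{eq:sum} follows from~\eqref{eq:ses}.

If $X$ is not rigid, then $E(X,X)>0$ by~\eqref{eq:sum}. So there is a non-zero
homomorphism $FX\ra F\Sig X$, and by~\eqref{eq:ses} it is of the form $F\eps$.
\end{pf}

\begin{prp} \label{prp:defect}
Let $X\ra Z\ra Y\xrightarrow{\eps}\Sig X$ be a triangle and $\nu=\nu(\eps)$.
For every object $M$ we have
\begin{align*}
E(M,Z)&\leq E(M,X)+E(M,Y)+\br{\ind M,\nu},\\
E(Z,M)&\leq E(X,M)+E(Y,M)-\br{\ind M,\nu}.
\end{align*}
\end{prp}

\begin{pf}
Let $r(V)$ be the rank of $\cC(V,\eps)$, so that $\nu_i=r(T_i)$. We claim that
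\begin{equation} \label{eq:defect}
E(M,X)+E(M,Y)-E(M,Z)+\br{\ind M,\nu}=r(M).
\end{equation}
Represent the triangle of $M$ and the given triangle by short exact sequences
$0\ra T^1\ra T^0\ra M\ra 0$ and $0\ra X\ra Z\ra Y\ra 0$ in $\cE$. Then $r(V)$
is the dimension of the cokernel of $\cE(V,Z)\ra\cE(V,Y)$.

Let $C(V)$ be the complex $\cE(T^0,V)\ra\cE(T^1,V)$ in degrees $0$ and $1$. We
have $H^0C(V)=\cE(M,V)$. Moreover $\dim H^1C(V)=E(M,V)$, because a morphism
from $T^1$ which factors through an injective object extends to $T^0$. Let $C'$
be the image and $C''$ the cokernel of $C(Z)\ra C(Y)$. The complex $C''$ is
finite-dimensional, and its Euler characteristic is
$r(T^0)-r(T^1)=\br{\ind M,\nu}$. We get exact sequences
\begin{gather*}
\cE(M,Z)\xrightarrow{\alpha} H^0C'\ra H^1C(X)\ra H^1C(Z)\ra H^1C'\ra 0,\\
0\ra H^0C'\xrightarrow{\beta}\cE(M,Y)\ra H^0C''\ra H^1C'\ra H^1C(Y)
\ra H^1C''\ra 0.
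\end{gather*}
They yield
\begin{align*}
\dim\Coker\alpha&=E(M,X)-E(M,Z)+\dim H^1C',\\
\dim\Coker\beta&=\br{\ind M,\nu}+E(M,Y)-\dim H^1C'.
\end{align*}
Since $\beta$ is injective, these two numbers add up to $r(M)$. This
proves~\eqref{eq:defect}, and with it the first inequality.

The long exact sequence for $\cC(M,-)$ shows that
\[
\dim\cC(M,\Sig X)+\dim\cC(M,\Sig Y)-\dim\cC(M,\Sig Z)\geq r(M).
\]
Subtracting~\eqref{eq:defect} and using~\eqref{eq:sum} we obtain the second
inequality.
\end{pf}

\subsection{General presentations.} \label{ssec:fei}
For an object $M$ and $g\in\RR^n$ put
\[
f_M(g):=\max_{L\subset F\Sig M}\br{g,\dimv L},\qquad
f^*_M(g):=\max_{FM\twoheadrightarrow L}\br{-g,\dimv L},
\]
where $L$ runs through submodules resp.\ factor modules. For any $A$-module $L$
the dimensions of the kernel and of the cokernel of $\Hom_A(F\vph_X,L)$ differ
by $\br{\ind X,\dimv L}$. The kernel is left exact in $L$ and the cokernel is
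right exact. With Lemma~\ref{lem:dual} we get
\begin{equation} \label{eq:lower}
f_M(\ind X)\leq E(M,X),\qquad f^*_M(\ind X)\leq E(X,M).
\end{equation}

We need the following theorem of Fei~\cite[Theorem~3.6]{Fei}. Let $V$ be a
finite-dimensional module over a basic finite-dimensional $\CC$-algebra, and let
$g$ be an integral vector. For all sufficiently divisible $m\geq 1$ and a general
map $\vph\df P^1\ra P^0$ between projective modules without common summands
with $[P^0]-[P^1]=mg$, we have
\begin{align*}
\dim\Ker\Hom(\vph,V)&=\max_{L\subset V}\br{mg,\dimv L},\\
\dim\Coker\Hom(\vph,V)&=\max_{V\twoheadrightarrow L}\br{-mg,\dimv L}.
\end{align*}
For the algebra $A$ we may lift $\vph$ to $\operatorname{add}T$ and take its
cone $X$. Then $\ind X=mg$, and a general $\vph$ gives equality
in~\eqref{eq:lower} for any prescribed finite set of objects $M$.

\subsection{Summary.} \label{ssec:axioms}
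Put $H:=\RR^n$. The next section uses only the additivity of $\ind$ and $E$
and the four properties below. We formulate them so that they also apply in the
appendix, where $H$ will be an open half-space.
\begin{itemize}
\item[(P1)] $H$ is an open convex cone which contains the indices of all
objects, and $H+\Ima B=H$.
\item[(P2)] An object $X$ is rigid if and only if $E(X,X)=0$. A rigid object is
determined by its index. Each basic rigid object is a summand of one for which
the indices of the indecomposable summands form a basis of $\RR^n$.
\item[(P3)] If $X$ is not rigid, there are an object $Z$ and a vector
$\nu\neq 0$ with $\ind Z=2\ind X-B\nu$ such that for all $M$
\begin{align*}
E(M,Z)&\leq 2E(M,X)+\br{\ind M,\nu},\\
E(Z,M)&\leq 2E(X,M)-\br{\ind M,\nu}.
\end{align*}
\item[(P4)] The functions $f_M,f^*_M\df H\ra\RR_{\geq 0}$ are positively
homogeneous. On each polytope in $H$ they are maxima of finitely many integral
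linear forms. We have $f_{T_i}=0$, and $\ind T_i$ is the $i$-th unit vector.
The inequalities~\eqref{eq:lower} hold. Given finitely many $M$ and a rational
$g\in H$, for all sufficiently divisible $m$ there is an $X$ of index $mg$ for
which they are equalities.
\end{itemize}
Here (P3) follows from~\eqref{eq:palu}, \ref{lem:dual} and~\ref{prp:defect}.
For a rigid object $X$ let $\sigma(X)$ be the cone spanned by the indices of
its indecomposable summands. By (P2) these \emph{rigid cones} form a simplicial
fan, and the index extends to a continuous injection $\cR\ra\RR^n$. We view
$\cR$ as a subset of $\RR^n$, but keep the weak topology. On a finite union of
rigid cones it agrees with the Euclidean one.

\section{A retraction onto rigid objects} \label{sec:ret}
\subsection{The polytopes $P(g)$.} \label{ssec:P}
Let $\cF$ be a finite set of objects which contains $T_1,\ldots,T_n$. For
$g\in H$ let $P(g)=P_\cF(g)$ be the set of all $\nu\in\RR^n$ such that
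\begin{equation} \label{eq:P}
\begin{aligned}
f_M(g-B\nu)&\leq f_M(g)+\br{\ind M,\nu},\\
f^*_M(g-B\nu)&\leq f^*_M(g)-\br{\ind M,\nu}
\end{aligned}
\end{equation}
for all $M\in\cF$. This is a closed convex set containing $0$, and
$P(tg)=tP(g)$ for $t>0$. Taking $M=T_i$ we see that
\begin{equation} \label{eq:box}
0\leq\nu_i\leq f^*_{T_i}(g)\quad\text{for }\nu\in P(g).
\end{equation}
By adding inequalities we get
\begin{equation} \label{eq:trans}
\nu\in P(g),\quad \nu'\in P(g-B\nu)\quad\Longrightarrow\quad\nu+\nu'\in P(g).
\end{equation}
Let $\nu(g)$ be the lexicographically largest element of the compact set
$P(g)$, and put
\[
\rho(g):=g-B\nu(g)\in H.
\]

\begin{lem} \label{lem:min}
\mbox{}
\begin{itemize}
\item[(a)] We have $P(\rho(g))=\{0\}$ for all $g\in H$.
\item[(b)] Let $U_1\oplus\cdots\oplus U_n$ be a basic rigid object with
indecomposable summands $U_j\in\cF$. Then $P(g)=\{0\}$ for all $g\in H$ in its
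cone.
\end{itemize}
\end{lem}

\begin{pf}
(a) If $\nu'\in P(\rho(g))$, then $\nu'\geq 0$ by~\eqref{eq:box} and
$\nu(g)+\nu'\in P(g)$ by~\eqref{eq:trans}. So $\nu'=0$ by the choice of
$\nu(g)$.

(b) By~\eqref{eq:lower} the functions $f_{U_j}$ and $f^*_{U_j}$ vanish at each
$\ind U_k$. Being convex, homogeneous and non-negative, they vanish at $g$. For
$\nu\in P(g)$ the two inequalities~\eqref{eq:P} with $M=U_j$ now give
$\br{\ind U_j,\nu}=0$. The vectors $\ind U_j$ form a basis, so $\nu=0$.
\end{pf}

\begin{lem} \label{lem:pl}
On every rational polytope $\Pi\subset H$ the map $g\mapsto\nu(g)$ is
continuous and piecewise affine, with finitely many pieces, all defined over
the rationals.
\end{lem}

\begin{pf}
Choose an integer $k$ which bounds all $f^*_{T_i}$ on $\Pi$. On the polytope
$\Pi-B[0,k]^n\subset H$ the functions in~\eqref{eq:P} are maxima of finitely
many integral linear forms. Together with $0\leq\nu_i\leq k$ this gives a
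description
\[
P(g)=\{\nu\mid D\nu\leq b(g)\}\qquad (g\in\Pi).
\]
Here $D$ is a rational matrix which does not depend on $g$, and $b$ is
continuous and rational piecewise affine. The set $P(g)$ is non-empty and
compact. By linear programming duality the maximum of $\nu_1$ on it is the
minimum of $\br{y,b(g)}$, where $y$ runs through the finitely many vertices of
$\{y\geq 0\mid D^ty=(1,0,\ldots,0)\}$. Thus $\nu(g)_1$ has the required form.

Now add the inequality $-\nu_1\leq-\nu(g)_1$ to the system. The new system is
of the same kind, and we repeat the argument for $\nu_2,\ldots,\nu_n$.
\end{pf}

\begin{prp} \label{prp:rigid}
For every rational polytope $\Pi\subset H$ the set $\rho(\Pi)$ lies in a finite
union of rigid cones.
\end{prp}

\begin{pf}
By Lemma~\ref{lem:pl} we may subdivide $\Pi$ and assume that $\rho$ and all the
functions $f_M\circ\rho$ and $f^*_M\circ\rho$ with $M\in\cF$ are affine on
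$\Pi$. Let $g_1,\ldots,g_s$ be the images under $\rho$ of the vertices of
$\Pi$. They are rational. Put $g:=g_1+\cdots+g_s$. Then $g/s$ is the image of
the average of the vertices. So $P(g)=\{0\}$ by Lemma~\ref{lem:min}~(a), and
\[
f_M(g)=\sum_j f_M(g_j),\qquad f^*_M(g)=\sum_j f^*_M(g_j)\qquad(M\in\cF).
\]
By (P4) there are $m\geq 1$ and objects $X_j$ of index $mg_j$ for which
equality holds in~\eqref{eq:lower} for all $M\in\cF$. Hence
$X:=X_1\oplus\cdots\oplus X_s$ has index $mg$ and satisfies
\[
E(M,X)=f_M(mg),\qquad E(X,M)=f^*_M(mg)\qquad(M\in\cF).
\]
Suppose that $X$ is not rigid, and take $Z$ and $\nu\neq 0$ from (P3). For
$M\in\cF$ we get
\begin{align*}
f_M(2mg-B\nu)&\leq E(M,Z)\leq f_M(2mg)+\br{\ind M,\nu},\\
f^*_M(2mg-B\nu)&\leq E(Z,M)\leq f^*_M(2mg)-\br{\ind M,\nu}.
\end{align*}
So $\nu\in P(2mg)=\{0\}$, a contradiction. Thus $X$ is rigid, and the convex
hull $\rho(\Pi)$ of the $g_j$ lies in $\sigma(X)$.
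\end{pf}

\subsection{The cone $\cN$.} \label{ssec:N}
Put
\[
\cN_\cF:=\{g\in H\mid g=B\nu\text{ for some }\nu\in P_\cF(g)\},\qquad
\cN:=\bigcap_\cF\cN_\cF.
\]
Explicitly, the condition on $\nu$ is that $g=B\nu$ and
$-f_M(g)\leq\br{\ind M,\nu}\leq f^*_M(g)$ for all $M\in\cF$.

The sets $\cN_\cF$ are cones in $H\cap\Ima B$, and they decrease as $\cF$
grows. By~\eqref{eq:box} they are closed in $H$. They contain $0$ if $H$ does.
By Lemma~\ref{lem:min}~(b) no non-zero point of $\cR$ lies in $\cN$. Finally,
\eqref{eq:trans} shows that
\begin{equation} \label{eq:down}
g\in H\setminus\cN_\cF,\quad\nu\in P_\cF(g)\quad\Longrightarrow\quad
g-B\nu\in H\setminus\cN_\cF.
\end{equation}
For a subset $\Gamma\subset\RR^n/\Ima B$ we write $\cR_\Gamma$ and $H_\Gamma$
for its inverse images in $\cR$ and $H$.

\begin{prp} \label{prp:weak}
For every $\Gamma$ the map $\cR_\Gamma\setminus\{0\}\ra H_\Gamma\setminus\cN$
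is a weak homotopy equivalence.
\end{prp}

\begin{pf}
Let $\psi$ be a continuous map from a closed ball $D$ to
$H_\Gamma\setminus\cN$, whose restriction to $\partial D$ is a continuous map
to $\cR_\Gamma\setminus\{0\}$. We have to deform $\psi$, relative to
$\partial D$, into a continuous map to $\cR_\Gamma\setminus\{0\}$.

By compactness $\psi(\partial D)$ lies in finitely many maximal rigid cones.
Choose $\cF$ so that it contains the corresponding indecomposable objects.
Since $\psi(D)$ is compact, we can enlarge $\cF$ so that
$\psi(D)\cap\cN_\cF=\emptyset$. Choose a rational polytope $\Pi\subset H$ which
contains $\psi(D)$, and put
\[
\psi_t(x):=\psi(x)-tB\,\nu(\psi(x))\qquad(x\in D,\ 0\leq t\leq 1).
\]
This homotopy is continuous by Lemma~\ref{lem:pl}, and constant on $\partial D$
by Lemma~\ref{lem:min}~(b). It does not change the class modulo $\Ima B$.
Since $t\nu(g)\in P(g)$, it avoids $\cN_\cF$ by~\eqref{eq:down}. In particular
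it avoids $\cN$ and $0$. By Proposition~\ref{prp:rigid} the map
$\psi_1=\rho\circ\psi$ takes its values in finitely many rigid cones, so it is
continuous as a map to $\cR$.
\end{pf}

\subsection{Proof of Theorem~\ref{thm:top}.} \label{ssec:pf-top}
Now $H=\RR^n$. All spaces below have the homotopy type of CW complexes, so weak
equivalences between them are homotopy equivalences. We have
$\cR\setminus\{0\}\cong\Del\times\RR_{>0}$. Put $L:=\Ima B$.
Proposition~\ref{prp:weak} for $\Gamma=K$ and for $\Gamma=\{0\}$ gives
\[
\Del\simeq\RR^n\setminus\cN,\qquad\Del_0\simeq L\setminus\cN.
\]

(a) For $\gamma\neq 0$ the set $H_{\{\gamma\}}$ is an affine subspace disjoint
from $\cN$.

(b) Write $\RR^n=L\times\RR^c$. Then $\RR^n\setminus\cN$ is the union of the
open sets $(L\setminus\cN)\times\RR^c$ and $L\times(\RR^c\setminus\{0\})$. So
it is equivalent to the homotopy pushout of the two projections of
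$(L\setminus\cN)\times S^{c-1}$, and this is the join.

(c) The first claim follows from (b). If $c=1$ and $\Del_0=\emptyset$, apply
Proposition~\ref{prp:weak} to the two open half-lines of $K$.

(d) The matrix $B$ is invertible, so $n\geq 2$. By~\eqref{eq:box} the set
\[
\{g\in\RR^n\mid B^{-1}g\text{ has a negative coordinate}\}
\]
is disjoint from $\cN$, and it is connected. The skew-symmetric matrix $B^{-1}$
has a negative and a positive entry. So this set contains some $\ind T_i$ and
some $-\ind T_j=\ind\Sig T_j$. Hence $T$ and $\Sig T$ lie in the same component
of $\Del$. Every component contains a cluster-tilting object, which may be taken
as $T$. \hspace*{\fill}$\Box$

\section{Reduction and mutation} \label{sec:mut}
\subsection{Reduction.} \label{ssec:red}
Let $U$ be a basic rigid object with $n-m$ indecomposable summands. The
category $\cC_U$ is the quotient of $\{X\in\cC\mid\cC(U,\Sig X)=0\}$ by the
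morphisms which factor through $\operatorname{add}U$. For $m\geq 1$ it
satisfies again the hypotheses of~\ref{ssec:setup}. Its rigid resp.\
cluster-tilting objects correspond to those of $\cC$ which contain $U$. A
triangle of $\cC$ whose three terms belong to $\cC_U$ induces a triangle of
$\cC_U$. See \cite[Section~4]{IY} and \cite[Section~II.2]{BIRS}.

Suppose that $U$ is a summand of $T$, with idempotent $e\in A$. The
endomorphism algebra of $T$ in $\cC_U$ is $A/AeA$. So the matrix $B_U$ of
$\cC_U$ is a principal $m\times m$ submatrix of $B$. Let
$p\df\RR^n\ra\RR^m$ be the projection which forgets the coordinates belonging
to $U$. The next lemma is a form of Muller's argument for
subquivers~\cite{Mu}.

\begin{lem} \label{lem:proj}
Let $U$ be a summand of $T$. For each basic cluster-tilting object $V$ of $\cC$
there is a unique basic cluster-tilting object $\overline V$ of $\cC_U$ with
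$p(\sigma(V))\subset\sigma(\overline V)$. It has the following properties.
\begin{itemize}
\item[(a)] If $V'$ is a mutation of $V$, then $\overline{V'}$ is equal to
$\overline V$ or is a mutation of it.
\item[(b)] If $V$ contains $U$, then $\overline V$ is the image of $V$ in
$\cC_U$.
\item[(c)] $\overline{\Sig T}$ is the suspension of $\overline T$ in $\cC_U$.
\end{itemize}
\end{lem}

\begin{pf}
The condition $E(X,X)=0$ means that
\[
\cC(T^1_X,T^0_X)=\End(T^0_X)\circ\vph_X+\vph_X\circ\End(T^1_X).
\]
It passes to the quotient $\cC_U$. So if $X$ is rigid, then the cone of
$\vph_X$ in $\cC_U$ is rigid, and its index is $p(\ind X)$. This construction
respects direct sums. Hence $p(\sigma(V))$ lies in a rigid cone of $\cC_U$.
Since $p(\sigma(V))$ has dimension $m$, this cone is maximal and unique.

In the situation of (a) the set $p(\sigma(V)\cap\sigma(V'))$ has dimension at
least $m-1$. So $\sigma(\overline V)$ and $\sigma(\overline{V'})$ have a common
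facet. In (b) the triangles defining the indices of the summands of $V$ induce
triangles of $\cC_U$. For (c) note that $p$ maps the negative orthant onto the
negative orthant.
\end{pf}

\begin{prp} \label{prp:link}
Suppose that $\Sig T$ is reachable. Let $U$ be any basic rigid object with
$n-m$ indecomposable summands, where $m\geq 2$ and $m>\rk B$. Then
$\Del(\cC_U)$ is connected.
\end{prp}

\begin{pf}
Choose a basic cluster-tilting object $T'$ containing $U$. In this proof we
take indices with respect to $T'$. Its matrix $B'$ has rank $n-c=\rk B$. So the
principal submatrix $B'_U$ has corank at least $m-\rk B\geq 1$.

Suppose that $\Del(\cC_U)$ is disconnected. By Theorem~\ref{thm:top}~(c) the
kernel of $B'_U$ is spanned by a single vector $\kappa$, and $\br{\kappa,-}$ has
constant sign on the indices in each component. Moreover
$m-1=\rk B'_U\leq\rk B'<m$. So the $n\times m$ submatrix of $B'$ with the same
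columns as $B'_U$ has the same rank, and hence the same kernel, as $B'_U$. In
other words, $\kappa$ extended by zero lies in $\Ker B'$. Since $B'$ is
skew-symmetric,
\[
\lambda(X):=\br{\kappa,p(\ind X)}
\]
defines a non-zero linear form on $K$.

Apply Lemma~\ref{lem:proj}~(a), with $T'$ in place of $T$, to a sequence of
mutations from $T$ to $\Sig T$. Since $m\geq 2$, the objects $\overline T$ and
$\overline{\Sig T}$ lie in the same component of $\Del(\cC_U)$. After changing
the sign of $\kappa$ if necessary, we get $\lambda(T_i)\geq 0$ and
$-\lambda(T_i)=\lambda(\Sig T_i)\geq 0$ for all $i$. So $\lambda=0$, a
contradiction.
\end{pf}

\subsection{Proof of Theorem~\ref{thm:mut}.}
(a) Put $c':=\min(c,n-1)$, and let $U$ be a basic rigid object with $s\leq c'$
indecomposable summands. We show by descending induction on $s$ that any two
basic cluster-tilting objects $V,V'$ containing $U$ are joined by a sequence as
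required. For $s=c'$ there is nothing to prove.

For $s<c'$ Proposition~\ref{prp:link} applies to $U$. So there is an edge path
$X_0,\ldots,X_k$ in $\Del(\cC_U)$ from a summand of $V$ to a summand of $V'$.
For $1\leq j\leq k$ complete $U\oplus X_{j-1}\oplus X_j$ to a basic
cluster-tilting object $V_j$, and put $V_0:=V$ and $V_{k+1}:=V'$. Then $V_j$ and
$V_{j+1}$ both contain $U\oplus X_j$, and the induction hypothesis applies to
them. The case $U=0$ is our assertion.

(b) Suppose that all basic rigid objects are reachable. Then the mutation graph
of every $\cC_U$ is connected by Lemma~\ref{lem:proj}~(a) and~(b). If
$\cC_U\neq 0$ has an invertible matrix, then $m\geq 2$, and so $\Del(\cC_U)$ is
connected.

Conversely, assume the condition of~(b). We show first that $\Del(\cC_U)$ is
connected for \emph{every} reachable $U$ with $m\geq 2$. Let $T'$ be a
reachable cluster-tilting object containing $U$. Since $\Sig$ commutes with
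mutation, $\Sig T'$ is an iterated mutation of $\Sig T$, and hence of $T'$. By
Lemma~\ref{lem:proj} the image of $T'$ in $\cC_U$ is joined to its suspension
by mutations. If the matrix of $\cC_U$ is singular, we apply
Proposition~\ref{prp:link} to the category $\cC_U$ and its zero object.
Otherwise we use our assumption.

Next we show, by induction on $m$, that all basic cluster-tilting objects $V$
which contain a reachable $U$ are reachable. This is clear for $m\leq 1$. For
$m\geq 2$ choose $T'$ as above and an edge path $X_0,\ldots,X_k$ in
$\Del(\cC_U)$ from a summand of $T'$ to a summand of $V$. Then $U\oplus X_0$ is
reachable. If $U\oplus X_{j-1}$ is reachable, then by induction so is any
completion of $U\oplus X_{j-1}\oplus X_j$. Thus $U\oplus X_k$ is reachable, and
by induction so is $V$. Now take $U=0$.

(c) Let $U$ be reachable, with $\cC_U\neq 0$ having an invertible matrix. Since
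$\rk B\leq 2$ we have $m=2$. As there are no loops or $2$-cycles, $\cC_U$ has a
cluster-tilting object whose endomorphism algebra is the path algebra of an
acyclic quiver with two vertices. By~\cite[Theorem~4.1]{AIR} the complex
$\Del(\cC_U)$ depends only on this algebra. So it is the complex of an acyclic
cluster category, and it is connected by~\cite{BMRRT}. Now apply~(b).
\hspace*{\fill}$\Box$

\begin{rem} \label{rem:open}
An invertible skew-symmetric matrix has even size. So, in the absence of loops
and $2$-cycles, the condition in Theorem~\ref{thm:mut}~(b) concerns only
$m=4,6,8,\ldots$ If $B$ is invertible, then by~\ref{ssec:N} the complement of
$\cN$ is the union of the open convex cones
\[
\{g\mid f_M(g)+\br{\ind M,B^{-1}g}<0\}\quad\text{and}\quad
\{g\mid f^*_M(g)-\br{\ind M,B^{-1}g}<0\},
\]
where $M$ runs through all objects. The conjectures of~\cite{GLS2,BIRS} are
therefore equivalent to the connectedness of this union for all non-zero
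reachable reductions with invertible matrix. We have not been able to prove
this. It is also what is missing for the connectedness of $\Del(\Lam)$ in the
wild cases of types $\Dd_{2l}$, $\Ee_7$ and $\Ee_8$.
\end{rem}

\section{Preprojective algebras} \label{sec:pp}
\subsection{The Grothendieck group.} \label{ssec:K0}
The category $\cC=\slmd{\Lam}$ satisfies the hypotheses of~\ref{ssec:setup}.
Its cluster-tilting objects are the images of the maximal rigid modules, and
$n$ is the number of non-simple positive roots~\cite{GLS1,GLS2}.

The group $K_0(\cC)$ is the quotient of the root lattice $\Zet^{Q_0}$ by the
dimension vectors of the indecomposable projective modules. These are the
vectors $\varpi_i+\varpi_{\mu(i)}$, where the $\varpi_i$ are the fundamental
weights. They span the $\mu$-invariant subspace of $\RR^{Q_0}$. So
\[
[X]\mapsto\dimv X-\mu(\dimv X)
\]
identifies $K$ with the $(-1)$-eigenspace of $\mu$. In particular the numbers
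$c$ of~\ref{ssec:pp} and~\ref{ssec:setup} agree.

\subsection{Proof of Theorem~\ref{thm:pp}.}
In type $\Aa_l$ with $l\geq 3$ let $X$ be the direct sum of the simple modules
at the two ends of the diagram. In the other types let $X$ be the simple module
at the branch vertex. Then $X$ is rigid and non-zero in $\cC$, and its class in
$K$ vanishes. So $\Del_0\neq\emptyset$, and (a) follows from
Theorem~\ref{thm:top}~(b).

By~\cite[Section~13]{GLS3} there is a cluster-tilting object of $\cC$ which is
joined to its suspension by mutations. Since $c\leq n-1$ in all our cases, (b)
follows from Theorem~\ref{thm:mut}~(a). \hspace*{\fill}$\Box$

\section{Examples}
\subsection{The first wild cases.}
In type $\Dd_5$ we have $n=15$ and $c=1$. Label the ends of the two short legs
by $4$ and $5$. The class of a module $X$ is then $\dim X_4-\dim X_5$. The part
of $\Del(\Lam)$ where the class is positive is contractible, and so is the part
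where it is negative.

In type $\Aa_6$ we have $n=15$ and $c=3$, so $\Del(\Lam)$ is $2$-connected. In
type $\Ee_6$ we have $n=30$ and $c=2$, so $\Del(\Lam)$ is simply connected.

\subsection{The Kronecker quiver.}
For the cluster category of the Kronecker quiver we have $c=0$, and $\Del$ is a
line. The complement of $\cR$ in $\RR^2$ is the open ray through the index of
the simple regular modules. By Theorem~\ref{thm:top} the cone $\cN$ is the
closure of this ray. Each simple regular module $X$ satisfies $\Sig X\cong X$,
so it has the zero object as a self-extension. Accordingly $\rho$ collapses the
ray to the origin.

\subsection{The once-punctured torus.}
Consider the oriented triangle with double arrows, with the Jacobi-finite
potential associated to a torus with one puncture. Here $c=1$, and the class of
an object is the sum of the coordinates of its index. No non-zero rigid object
has class zero, see~\cite{Pl,Yu}. So the exceptional case of
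Theorem~\ref{thm:top}~(c) does occur with $n>1$.

\section{Appendix: Modifying modules} \label{sec:apx}
\subsection{Vector bundles.}
Let $R$ be as in~\ref{ssec:nccr}; it is a normal domain. Let
$T=T_1\oplus\cdots\oplus T_n$ be a basic module which gives a non-commutative
crepant resolution. Put $A:=\End_R(T)$ and $F:=\Hom_R(T,-)$. Our \emph{objects}
are now the non-zero reflexive $R$-modules, or equivalently the non-zero vector
bundles on $\cU:=\Spec R\setminus\{\fm\}$. The space
$\Ext^1_\cU(X,Y)=H^2_\fm(\Hom_R(X,Y))$ is finite-dimensional, and $X$ is
modifying if and only if $\Ext^1_\cU(X,X)=0$. So the modifying modules will play
the role of the rigid objects.

The functor $F$ is an equivalence from the reflexive $R$-modules to the
$A$-modules which are reflexive over $R$. These have projective dimension at
most one by the Auslander-Buchsbaum formula, see~\cite[Section~2]{IW}. So each
object has a resolution
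\[
0\ra T^1_X\xrightarrow{\vph_X}T^0_X\ra X\ra 0
\]
which is exact on $\cU$. We define $\ind X$ and
$E(M,X)=\dim\Ext^1_A(FM,FX)$ as before. Let the columns of $B$ be the classes
of the projective resolutions of the simple $A$-modules. Then~\eqref{eq:palu}
holds for each extension $\eps$ of vector bundles, by the exact sequence
$0\ra FX\ra FZ\ra FY\ra\Ima F\eps\ra 0$. Put
\[
H:=\Bigl\{g\in\RR^n\Bigm|\sum_i g_i\rk T_i>0\Bigr\}.
\]
The simple modules have rank zero. So (P1) holds, and $H\cap\Ima B=\emptyset$.

\begin{lem} \label{lem:bert}
Let $\vph\df T^1\ra T^0$ be a map in $\operatorname{add}T$ with
$\rk T^0-\rk T^1\geq 2$. For each $k$ there is a map $\vph'\equiv\vph$ modulo
$\fm^k$ which embeds $T^1$ as a subbundle of $T^0$ over $\cU$.
\end{lem}

\begin{pf}
Let $V$ be a finite-dimensional vector space which generates the module
$\fm^k\Hom_R(T^1,T^0)$. It maps onto each fibre of the corresponding bundle on
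$\cU$. So the locus in $\cU\times V$ where $\vph+v$ drops rank has codimension
at least $3$. Let $I\subset R[V]$ be the ideal of its closure.

The prime $\fm R[V]$ has height $3$ and does not belong to $\cU\times V$. So it
does not contain $I$. Choose $q\in I\setminus\fm R[V]$, and then $v\in V$ such
that $q(v)$ is a unit of $R$. We can take $\vph'=\vph+v$.
\end{pf}

\begin{prp} \label{prp:nccr}
The properties {\rm(P2)}, {\rm(P3)} and {\rm(P4)} hold in this setting.
\end{prp}

\begin{pf}
By local duality $\Ext^2_\cU(X,Y)$ is the Matlis dual of $\Hom_R(Y,X)$,
functorially in $X$ and $Y$. So the proofs of~\ref{lem:dual}
and~\ref{prp:defect} remain valid if we read $\Ext^j_\cU(X,Y)$ for
$\cC(X,\Sig^jY)$ and take for $\cE$ the category of vector bundles on $\cU$.
This gives (P3) and the first assertion of (P2).

If $X$ is rigid, then $FX$ is a partial tilting module. Its Bongartz complement
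is an extension of some $FX^a$ by $A$, hence reflexive. The classes of the
indecomposable summands of a tilting module form a basis of $\Zet^n$,
see~\cite[Theorem~2.27]{AI}. This proves the last assertion of (P2).

Now let $X$ and $X'$ be rigid with the same index. We may assume that $\vph_X$
and $\vph_{X'}$ have the same source $T^1$ and the same target $T^0$. By
rigidity the orbits of $\vph_X$ and $\vph_{X'}$ in $\Hom_R(T^1,T^0)\otimes R/\fm$
under the automorphisms of $T^1$ and $T^0$ are open. So we may assume that
$\vph_X\equiv\vph_{X'}$ modulo $\fm$. Then $E(X,X')=0=E(X',X)$ by Nakayama's
lemma. Thus $X\oplus X'$ is rigid, and linear independence gives $X\cong X'$.

It remains to prove (P4). We define $f_M$ by the submodules of the
finite-dimensional module $\Ext^1_\cU(T,M)$. We define $f^*_M(g)$ as the
supremum of $\br{-g,\dimv L}$ over the finite-dimensional factor modules $L$ of
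$FM$. Then~\eqref{eq:lower} holds as before. By Lemma~\ref{lem:bert} every
rational point of $H$ has a multiple which is an index. So the convex function
$f^*_M$ is finite on $H$.

Let $\Pi\subset H$ be a polytope. Choose $\delta>0$ such that
$\Pi-(\delta,\ldots,\delta)$ lies in $H$, and a bound $a$ for $f^*_M$ on this
translate. Then $\br{-g,\dimv L}\leq a-\delta\dim L$ for $g\in\Pi$. So only
modules $L$ of dimension at most $a/\delta$ contribute to $f^*_M$ on $\Pi$, and
$f^*_M$ is there a maximum of finitely many integral linear forms. These $L$
are factor modules of $FM/\fm^kFM$ for every $k\geq a/\delta$.

Finally fix a rational $g\in\Pi$, finitely many objects $M$, and a sufficiently
large $k$. Apply Fei's theorem to the algebra $A/\fm^{k+1}A$ and the modules
\[
\Ext^1_\cU(T,M),\qquad FM/\fm^kFM,\qquad FM/\fm^{k+1}FM.
\]
By Lemma~\ref{lem:bert} the resulting map of class $mg$ lifts to the resolution
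of an object $X$. Then $E(M,X)=f_M(mg)$. Put $W:=\Ext^1_A(FX,FM)$. Both
$W/\fm^kW$ and $W/\fm^{k+1}W$ have dimension $f^*_M(mg)$. So $\fm^kW=0$ by
Nakayama's lemma, and $E(X,M)=f^*_M(mg)$.
\end{pf}

\subsection{Proof of Theorem~\ref{thm:nccr}.}
By Proposition~\ref{prp:nccr} the results~\ref{ssec:P}--\ref{prp:weak} apply.
Since $H\cap\Ima B=\emptyset$, the set $\cN$ is empty. So
Proposition~\ref{prp:weak} shows that the complex of modifying modules is
homotopy equivalent to the half-space $H$. \hspace*{\fill}$\Box$

\end{document}
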